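# A short proof for minimum-area enclosing triangles with a fixed angle

Claude

*Autonomous unpublished manuscript*

## Abstract

Bose and De Carufel showed that all minimum-area triangles with a prescribed angle enclosing $n$ points can be found in $O(n\log n)$ time, and in linear time for a convex polygon. We give a self-contained proof based on the AM–GM inequality, one determinant identity and one area formula. We also reprove their two complementary results: an $\Omega(n\log n)$ lower bound, here for every fixed angle, and the need for cube roots.

## 1. Introduction

Fix $0<\omega<\pi$. Let $S$ be a set of $n$ points in the plane, not all collinear (otherwise the infimum of the areas is $0$). A triangle is *optimal* if it has least area among the triangles that contain $S$ and have an angle $\omega$.

As in [1], the algorithm uses exact real arithmetic and solves equations of degree at most four in constant time. Angles are handled through their sines and cosines.

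**Theorem A** (Bose and De Carufel [1]). *All optimal triangles can be found in $O(n\log n)$ time. If $S$ is given as the ordered vertex list of a convex polygon, they can be found in $O(n)$ time.*

**Theorem B.** *For every fixed $\omega$, deciding whether the optimal area is at most a given number requires depth $\Omega(n\log n)$ in the algebraic computation tree model.*

**Theorem C.** *For $\omega=\pi/2$ and $S=\{(0,0),(8,0),(5,1),(1,2)\}$, the optimal area cannot be obtained from the rationals by field operations and radicals of index prime to $3$. Hence the same holds for some vertex coordinate of any optimal triangle.*

### Previous work

Without the angle constraint, Klee and Laskowski [2] solved the problem for convex polygons in $O(n\log^2 n)$ time, and O'Rourke, Aggarwal, Maddila and Baldwin [3] solved it in linear time. See [4, 5] for later treatments. Bose, Mora, Seara and Sethia [6] studied enclosing isosceles triangles.

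The only earlier proof of Theorem A that I know is the one in [1]. It moves the apex of the angle along a curve of circular arcs, the $\omega$-cloud of [6]. It cuts this curve wherever the midpoint of the opposite side reaches or leaves a vertex, and optimizes separately over four kinds of pieces. This takes a proposition, a corollary and eight lemmas, one of them proved in a long appendix. The same paper proves the lower bound using $\omega=\pi/3$, and gives a quartic example for the need for cube roots.

### What is new

The time bounds are those of [1]. The contribution is a simpler proof, with a correspondingly simpler algorithm.

- **There is no $\omega$-cloud.** We use only the distances to the two sides of the angle, so an apex lying on the polygon is not a special case.
- **Monotonicity of the midpoint comes from a determinant identity.** It needs no analysis of small motions.
- **Midpoint events are never computed.** We locate the midpoint at no more than $2n$ directions, all known in advance. Lemmas 8 and 9 of [1] have no counterpart here.
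- **One area formula and the concavity of $\log\cos$ handle all the optimization.** They replace Lemmas 10–13 and the appendix of [1].

In addition, Theorem B covers every angle, and the example in Theorem C comes with a proof of global optimality.

Several ideas are borrowed. The midpoint criterion is classical and appears in [2]. The plan of following the midpoint and solving quartics is from [1], as is the observation that pivoting about three vertices gives no interior minimum. The sweep is a form of rotating calipers [7], and deducing monotonicity of a maximizer from $2\times2$ minors is standard in total positivity [8].

The only outside result used for Theorem A is that planar convex hulls can be computed in $O(n\log n)$ time [9]. No general position is assumed.

## 2. Proof of Theorem A

### 2.1 One wedge

Let $P$ be a compact convex set with nonempty interior, contained in a wedge $W$ of angle $\omega$. Let $x$ and $y$ be the distances to the two lines bounding $W$. They are affine coordinates on $W$. Put $f=xy$.

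A triangle *cut from* $W$ is bounded by the two sides of $W$ and a third side, its *base*. For $p$ in the interior of $W$, the one whose base has midpoint $p$ is
$$\Delta(p)=\Big\{r\in W:\ \frac{x(r)}{x(p)}+\frac{y(r)}{y(p)}\le 2\Big\}.$$
Every triangle cut from $W$ has this form. The sides at the apex have lengths $2x(p)/\sin\omega$ and $2y(p)/\sin\omega$, so
$$\operatorname{area}\Delta(p)=\frac{2f(p)}{\sin\omega}.\tag{1}$$
The AM–GM inequality gives
$$f(r)<f(p)\qquad\text{for all } r\in\Delta(p)\setminus\{p\}.\tag{2}$$

**Lemma 1.** *The function $f$ has a unique maximizer $m$ on $P$. It is the only point $p\in P$ with $f(p)>0$ and $P\subseteq\Delta(p)$. The triangle $\Delta(m)$ is the unique smallest triangle cut from $W$ that contains $P$.*

*Proof.* Let $m$ be a maximizer, so $f(m)>0$. For $r\in P$, the derivative of $\log f$ at $m$ in direction $r-m$ is $x(r)/x(m)+y(r)/y(m)-2$, and it cannot be positive. Thus $P\subseteq\Delta(m)$, and $m$ is unique by (2).

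If $P\subseteq\Delta(p)$ and $p\ne m$, then (2) gives $f(m)<f(p)$. Hence $p\notin P$, and $\Delta(p)$ is larger than $\Delta(m)$ by (1). ∎

### 2.2 Turning the wedge

After computing the convex hull if necessary, we have a convex polygon $P$. Let $n$ now be its number of vertices. List them counterclockwise as $p_j$ for $j\in\mathbb Z$, with $p_{j+n}=p_j$. Let $e_j=[p_j,p_{j+1})$ be the half-open edges. Choose their direction angles $\varphi_j\in\mathbb R$ so that
$$0<\varphi_{j+1}-\varphi_j<\pi,\qquad \varphi_{j+n}=\varphi_j+2\pi.$$

Write $u_\theta=(\cos\theta,\sin\theta)$. Let $L_\theta$ be the supporting line with direction $u_\theta$ that has $P$ on its left. It passes through $p_j$ when $\varphi_{j-1}\le\theta\le\varphi_j$.

The lines $L_\theta$ and $L_{\theta+\pi+\omega}$ bound a wedge $W_\theta\supseteq P$, whose rays have directions $u_\theta$ and $u_{\theta+\omega}$. The counterclockwise directions of the bases of triangles cut from $W_\theta$ are exactly the angles $\varphi$ with
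$$\theta+\omega<\varphi<\theta+\pi.\tag{3}$$

Write $x_\theta,y_\theta,f_\theta,\Delta_\theta,m_\theta$ for the objects of Section 2.1 in this wedge, and put $T_\theta=\Delta_\theta(m_\theta)$. A side of an enclosing triangle that misses $P$ can be moved inward without changing any angle. By Lemma 1, therefore, *the optimal triangles are exactly the smallest of the $T_\theta$*. They exist because $\max_P f_\theta$ is continuous and periodic in $\theta$.

Call $\theta$ *critical* if $\theta$ or $\theta+\pi+\omega$ is one of the $\varphi_j$. Let
$$\theta_0<\theta_1<\dots<\theta_N=\theta_0+2\pi,\qquad N\le 2n,$$
be consecutive critical angles, and put $I_i=[\theta_i,\theta_{i+1}]$. For each $i$ there are indices $k,l$ with
$$I_i\subseteq[\varphi_{k-1},\varphi_k],\qquad I_i+\pi+\omega\subseteq[\varphi_{l-1},\varphi_l].$$
In particular, $I_i$ is shorter than $\pi$. Throughout $I_i$ the two lines turn about the *pivots* $a=p_k$ and $b=p_l$, which may coincide, and
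$$x_\theta(p)=\det(u_\theta,\,p-a),\qquad y_\theta(p)=\det(u_{\theta+\pi+\omega},\,p-b).\tag{4}$$

The point $m_\theta$ lies on the base of $T_\theta$, hence on the boundary of $P$. Let $j(\theta)$ be the unique integer $j$ with $m_\theta\in e_j$ and $\theta\le\varphi_j<\theta+2\pi$. Clearly $j(\theta+2\pi)=j(\theta)+n$.

**Lemma 2.** *If $\theta<\theta'$ both lie in $I_i$, then $0\le j(\theta')-j(\theta)<n$.*

*Proof.* By (3), the direction of the base of $T_\theta$ lies strictly between $\varphi_{k-1}$ and $\varphi_l$. So $m_\theta$ lies on the boundary chain $p_k,p_{k+1},\dots,p_l$. It is not $b$, since $y_\theta(b)=0$. The edges of this chain have directions in $[\theta,\theta+\pi+\omega]$. Hence there are at most $n$ of them, and $k\le j(\theta)<l$. The same holds for $\theta'$, which gives the upper bound.

Put $m=m_\theta$ and $m'=m_{\theta'}$, and suppose that $j(\theta')<j(\theta)$. Then $m\neq m'$, and $a,m',m,b$ occur in this order along the chain. By convexity,
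$$\det(m'-a,\,m-a)\ge0,\qquad \det(m'-b,\,m-b)\ge 0.$$
Apply the identity
$$\det(u,v)\det(u',v')-\det(u,v')\det(u',v)=\det(u,u')\det(v,v')$$
to (4). It gives
$$\begin{aligned}
x_\theta(m')\,x_{\theta'}(m)-x_\theta(m)\,x_{\theta'}(m')&=\sin(\theta'-\theta)\det(m'-a,\,m-a)\ge0,\\
y_\theta(m')\,y_{\theta'}(m)-y_\theta(m)\,y_{\theta'}(m')&=\sin(\theta'-\theta)\det(m'-b,\,m-b)\ge0.
\end{aligned}$$
All the distances are nonnegative, so we can multiply to get
$$f_\theta(m')\,f_{\theta'}(m)\ge f_\theta(m)\,f_{\theta'}(m').$$
But Lemma 1 gives $0\le f_\theta(m')<f_\theta(m)$ and $0\le f_{\theta'}(m)<f_{\theta'}(m')$, a contradiction. ∎

### 2.3 Between critical angles

When $\varphi=\varphi_j$ satisfies (3), the line of $e_j$ cuts from $W_\theta$ a triangle $T_{\theta,j}$. This triangle contains $P$ and has an angle $\omega$. Let $I_{i,j}$ be the open interval, possibly empty, of those $\theta\in(\theta_i,\theta_{i+1})$ for which it is defined.

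**Lemma 3.** *Suppose that $T_\theta$ is optimal and $\theta_i<\theta<\theta_{i+1}$. Then $T_\theta=T_{\theta,j}$ for some $j$ with*
$$j(\theta_i)-1\le j\le j(\theta_{i+1}),\tag{5}$$
*and $\theta$ is a stationary point of $t\mapsto\operatorname{area}T_{t,j}$ on $I_{i,j}$.*

*Proof.* Suppose that the base contains no edge of $P$. Then $m=m_\theta$ is a vertex, and all other vertices lie strictly on the inner side of the base. Hence $P\subseteq\Delta_t(m)$ for all $t$ near $\theta$. By (1) and (4), the area of $\Delta_t(m)$ is a product of two positive functions of the form $c\cos(t-\alpha)$. Since $(\log\cos)''<0$, such a product has no local minimum. This contradicts optimality.

So $T_\theta=T_{\theta,j}$ for some $j$, and $m_\theta$ lies on the closed edge $[p_j,p_{j+1}]$. Thus $j(\theta)\in\{j,j+1\}$, and Lemma 2 gives (5). Every $T_{t,j}$ contains $P$ and has an angle $\omega$, so $\theta$ minimizes the area on the open interval $I_{i,j}$. ∎

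**Lemma 4.** *The area of $T_{\theta,j}$ has at most four stationary points in $I_{i,j}$. Given the pivots, they can be found in constant time.*

*Proof.* Assume that $I_{i,j}$ is nonempty. Put $\sigma=\sin(\varphi_j-\theta)$ and $\tau=\sin(\varphi_j-\theta-\omega)$. Both are positive by (3). Along the line of $e_j$, the functions $x_\theta$ and $y_\theta$ have slopes $\sigma$ and $-\tau$. This line therefore has the equation
$$\tau x_\theta+\sigma y_\theta=H,\qquad\text{where } H=\tau x_\theta(p_j)+\sigma y_\theta(p_j).$$
The midpoint of the base has coordinates $H/(2\tau)$ and $H/(2\sigma)$. With $D=\sigma\tau$, formula (1) gives
$$\operatorname{area}T_{\theta,j}=\frac{H^2}{2D\sin\omega}.$$
As $H>0$, the stationary points are the zeros of $Q=2H'D-HD'$, where primes denote derivatives in $\theta$. By (4), $H$ and $D$ are quadratic forms in $(\cos\theta,\sin\theta)$, so $Q$ is a quartic form.

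The form $Q$ is not zero. Otherwise $H^2=cD$ on $I_{i,j}$ for a constant $c>0$, and this identity of trigonometric polynomials would hold for all real $\theta$. But $D<0$ when $0<\varphi_j-\theta<\omega$.

Hence $Q/\sigma^4$ is a nonzero polynomial of degree at most four in $\cot(\varphi_j-\theta)$. This cotangent is one-to-one on $I_{i,j}$, and the lemma follows. ∎

### 2.4 The algorithm

We first note that *whether $m_\theta\in e_j$ can be tested in constant time*, given the pivots. Let $p$ maximize the quadratic function $f_\theta$ on the closed edge $[p_j,p_{j+1}]$. By Lemma 1, $m_\theta\in e_j$ if and only if
$$p\ne p_{j+1},\qquad f_\theta(p)>0,\qquad P\subseteq\Delta_\theta(p),$$
and in that case $m_\theta=p$. The inclusion need only be checked at $p_{j-1},\dots,p_{j+2}$. Indeed, the base passes through $p$, and $P$ lies in the cone with apex $p$ spanned by these vertices.

1. Merge the sorted lists $(\varphi_j)$ and $(\varphi_j-\pi-\omega)$ over one period. This gives the intervals $I_i$ and their pivots.
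2. Find $j(\theta_0)$ by testing every edge. For $i=0,\dots,N-1$, record $T_{\theta_i}$, and find $j(\theta_{i+1})$ by testing $j=j(\theta_i),\,j(\theta_i)+1,\dots$ until the first success.
3. For each pair $(i,j)$ satisfying (5), record $T_{\theta,j}$ at every stationary point $\theta\in I_{i,j}$.
4. Output the recorded triangles of least area.

**Correctness.** Step 2 finds the right indices by Lemma 2. Every recorded triangle contains $P$ and has an angle $\omega$. An optimal $T_\theta$ with $\theta_0\le\theta<\theta_N$ is recorded in Step 2 if $\theta$ is critical. Otherwise it is recorded in Step 3, by Lemma 3.

An optimal triangle is recorded once for each of its vertices of angle $\omega$. To avoid repeats, keep only the record whose apex is the lexicographically first such vertex.

**Running time.** Step 1 is linear. The number of pairs satisfying (5) is
$$\sum_{i=0}^{N-1}\big(j(\theta_{i+1})-j(\theta_i)+2\big)=n+2N\le5n.$$
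Step 2 makes $n$ initial tests and then at most one test per pair. Step 3 takes constant time per pair by Lemma 4. The total is $O(n)$, plus $O(n\log n)$ if the convex hull must be computed. This proves Theorem A. ∎

## 3. Proof of Theorem B

We use Ben-Or's theorem [10]: an algebraic computation tree deciding membership in a subset of $\mathbb R^d$ with $M$ connected components has depth at least $c_1\log M-c_2d$, for absolute constants $c_1,c_2>0$. The idea of encoding gaps on a circle follows [1, 6, 11].

Identify the plane with $\mathbb C$. By Lemma 1 and rotational symmetry, there is a smallest triangle $T$ with an angle $\omega$ containing the unit disc. Let $K$ be its area, and let $w_1,w_2,w_3$ be the points where its sides touch the disc. Fix an arc $J=\{u_t:0\le t\le\lambda\}$, with $0<\lambda<\pi$, so short that the three arcs $w_kJ$ are disjoint.

Put $\delta=\lambda/(n+1)$. Choose a set $F$ of $O(n)$ points on the unit circle, consisting of the endpoints of these three arcs and of points that cut the rest of the circle into arcs of length at most $\delta$. Given $z_1,\dots,z_n\in J$, form
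$$S=F\cup\{w_kz_h: 1\le k\le3,\ 1\le h\le n\}.$$

The points $z_h$ cut $J$ into at most $n+1$ arcs. Let a longest one have length $\gamma$ and midpoint $\mu$. Then $\gamma\ge\delta$, with equality exactly when $(z_1,\dots,z_n)$ is a permutation of $(u_\delta,u_{2\delta},\dots,u_{n\delta})$.

Put $\rho=\cos(\gamma/2)$. The optimal area for $S$ is exactly $K\rho^2$:

- No gap of $S$ is longer than $\gamma$, so the convex hull of $S$ contains the disc of radius $\rho$ about the origin. The optimal area is therefore at least $K\rho^2$.
- Every point of $S$ has angular distance at least $\gamma/2$ from each $\mu w_k$. So $S$ lies in the triangle $\rho\mu T=\{p:\langle p,\mu w_k\rangle\le\rho,\ k=1,2,3\}$, whose area is $K\rho^2$.

Checking that all $z_h$ lie in $J$ and building $S$ take $O(n)$ operations. Asking whether the optimal area is at most $K\cos^2(\delta/2)$ then decides membership in a set of $n!$ isolated points of $\mathbb R^{2n}$. Since $|S|=O(n)$, Ben-Or's theorem gives the result. ∎

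## 4. Proof of Theorem C

Let $P$ be the quadrilateral with vertices $O=(0,0)$, $A=(8,0)$, $B=(5,1)$ and $C=(1,2)$. Define
$$g(X)=\frac{X(X+5)^2}{2(X^2+1)},\qquad h(X)=X^3-5X^2+3X+5.$$
Then
$$g'(X)=\frac{(X+5)\,h(X)}{2(X^2+1)^2}.$$
The cubic $h$ has one root in each of $(-1,0)$, $(0,2)$ and $(3,4)$. Call the last one $\xi$. It minimizes $g$ on $[2,11]$, and $g(\xi)<g(4)=162/17<10$. We show that the optimal area is $g(\xi)$.

**Upper bound.** In Cartesian coordinates, the inequalities $0\le x_2\le\xi x_1$ and $x_1+\xi x_2\le 5+\xi$ define a right triangle of area $g(\xi)$. It contains $P$ because $3<\xi<4$.

**Lower bound.** Take any right triangle containing $P$. Its legs leave the right angle in directions $w=(c,s)$ and $w^*=(s,-c)$, for some nonzero $w$. For $p,a,b\in P$, the distances from $p$ to the two legs are at least $\langle w,p-a\rangle/|w|$ and $\langle w^*,p-b\rangle/|w|$. If both numbers are positive, Lemma 1 and (1) give
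$$\text{area}\ \ge\ \frac{2\,\langle w,p-a\rangle\,\langle w^*,p-b\rangle}{c^2+s^2}.\tag{6}$$

If $w=(X,-1)$ with $2\le X\le11$, take $p=((X+5)/2,0)$, $a=O$ and $b=B$. The right side of (6) is then $g(X)\ge g(\xi)$.

The table covers all other directions, in counterclockwise order.

| Direction of $w$ | $p,\ a,\ b$ | Inner products in (6) | Bound (6) at the two ends |
|---|---|---|---|
| $(11,-1)$ to $(1,1)$ | $A,O,B$ | $8c,\ \ c+3s$ | $704/61,\ \ 32$ |
| $(1,1)$ to $(0,1)$ | $B,O,O$ | $5c+s,\ \ 5s-c$ | $24,\ \ 10$ |
| $(0,1)$ to $(-6,1)$ | $B,A,O$ | $s-3c,\ \ 5s-c$ | $10,\ \ 418/37$ |
| $(-6,1)$ to $(-1,-1)$ | $C,A,A$ | $2s-7c,\ \ -2c-7s$ | $440/37,\ \ 45$ |
| $(-1,-1)$ to $(1,-2)$ | $O,C,A$ | $-c-2s,\ \ -8s$ | $24,\ \ 96/5$ |
| $(1,-2)$ to $(2,-1)$ | $(4,0),O,A$ | $4c,\ \ -4s$ | $64/5,\ \ 64/5$ |

In each row, both inner products are positive at the two ends, and hence throughout. As in Lemma 3, the bound is log-concave in the angle of $w$, so it is smallest at an end. It is therefore at least $10>g(\xi)$. Thus the optimal area is $g(\xi)$.

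**Algebra.** None of $\pm1,\pm5$ is a root of $h$, so $h$ is irreducible over $\mathbb Q$. Its discriminant is $592$, which is not a square. So each root of $h$ generates a non-normal cubic field.

If $g(\xi)$ were a rational number $r$, then the monic cubic $X(X+5)^2-2r(X^2+1)$ would vanish at $\xi$ and so equal $h$. But its linear coefficient is $25$, not $3$. Hence $\mathbb Q(g(\xi))=\mathbb Q(\xi)$.

Let $E$ be the field generated by all roots of unity. It is abelian over $\mathbb Q$, so all its subfields are normal, and it contains no root of $h$. Thus $\xi$ has degree $3$ over $E$.

Over any field containing $E$, adjoining a radical of prime index $q$ gives an extension of degree $1$ or $q$. A tower of radicals of index prime to $3$ therefore has degree prime to $3$ over $E$. It cannot contain $\xi$, and so it cannot contain $g(\xi)$.

Finally, the area of a triangle lies in the field generated by its vertex coordinates. This gives the last sentence of the theorem. ∎
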